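\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Nondeterministic excursions are unambiguous and algebraic}
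\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nondeterministic walk is a sequence of finite sets of integers. It is a nondeterministic excursion if one can pick a step in each set so as to form a nonnegative walk ending at zero. De Panafieu and Wallner proved that nondeterministic bridges have an algebraic generating function for every finite step set, and conjectured the same for excursions.

We prove this conjecture in a stronger form: nondeterministic excursions and bridges always form unambiguous context-free languages. We locate the generating function in an explicit field of kernel roots, extend algebraicity to meanders counted by both extreme reachable points, and prove the two conjectures of the same authors on the structure of reachable points. We then find the asymptotic probability of being an excursion for all step sets and all drifts. Finally, we show that algebraicity and unambiguity fail for networks with two protocols.

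\bigskip
\textbf{Keywords.} Lattice paths, algebraic generating functions, unambiguous languages, kernel method, zero-sum sequences, encapsulation.
\end{abstract}

\tableofcontents

\section{Introduction}

A packet that crosses a network is wrapped and unwrapped by the nodes it meets, and some nodes can choose which operation to apply. To count the routes on which suitable choices exist, de Panafieu, Lamali and Wallner~\cite{PLW} introduced lattice paths whose steps are sets. The theory was developed by de Panafieu and Wallner~\cite{PW}, who left three conjectures on general step sets and a question on ambiguity. This paper settles all four. We begin with their model.

\paragraph{Classical walks.}
A \emph{walk} is a finite sequence of integers, its \emph{steps}. Its heights are its partial sums, starting from $0$, and its \emph{endpoint} is its last height. It is a \emph{bridge} if the endpoint is $0$, a \emph{meander} if no height is negative, and an \emph{excursion} if it is both.

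\paragraph{Nondeterministic walks.}
An \emph{N-step} is a nonempty finite set $s\subset\Z$, and its \emph{norm} is $\|s\|=\max s-\min s$. Throughout, $S$ is a finite set of N-steps. We let $c$ and $d$ be the least positive integers such that $s\subseteq[-c,c]$ and $\|s\|\le d$ for all $s\in S$. Intervals are intervals of integers.

\begin{definition}[N-walks and reachable points]
An \emph{N-walk} on $S$ is a word $w=s_1\cdots s_n\in S^*$. A walk of length $n$ is \emph{compatible} with $w$ if its $i$th step lies in $s_i$ for every $i$. We call $w$ an \emph{N-bridge}, \emph{N-meander} or \emph{N-excursion} if some compatible walk is, respectively, a bridge, a meander or an excursion. The endpoints of the compatible walks form the set $\reach(w)$, and those of the compatible meanders form $\reach^+(w)$.
\end{definition}

The \emph{top path} of $w$ has steps $\max s_i$, and we write $\max(w)$ for its endpoint. An N-walk is an N-meander exactly when its top path is a meander. In that case the largest element of $\reach^+(w)$ is $\max(w)$, and the smallest is denoted by $\min^+(w)$. The \emph{mirror} of $w$ is the N-walk $w^\dagger=(-s_n)\cdots(-s_1)$ on $-S=\{-s\mid s\in S\}$.

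Each N-step $s$ carries a weight $p_s$, which we also give to $-s\in -S$. The weight $p(w)$ is the product of the weights of the letters of $w$. We study
\[
D^+(x,y;t)=\sum_{\text{N-meanders }w}p(w)\,x^{\min^+(w)}y^{\max(w)}t^{|w|}
\qquad\text{and}\qquad E(t)=D^+(0,1;t),
\]
the second being the generating function of N-excursions.

\subsection{Main results}

The following results hold for every finite N-step set.
\begin{itemize}
\item The N-excursions form an unambiguous context-free language, and so do the N-bridges (Theorem~\ref{th:main}). Hence $E(t)$ is algebraic. This proves the main conjecture of de Panafieu and Wallner \cite[Conjecture~6.7]{PW} and answers their question on ambiguity.
\item The series $D^+(x,y;t)$ is algebraic, and is even rational in $x$. The series $E(t)$ is a rational expression in the small roots of finitely many explicit classical kernels (Theorem~\ref{th:field}). If the N-steps are arithmetic progressions with a common difference, it has a closed form (Proposition~\ref{prop:product}).
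\item The sets $\reach^+(w)$ fall into finitely many types, which a finite meander automaton can track (Theorem~\ref{th:types}). This proves \cite[Conjectures~6.4 and~6.6]{PW}.
\end{itemize}

When the weights are probabilities, the probability of being an N-excursion is governed by the drifts $\delta_x=\sum_s p_s\min s$ and $\delta_y=\sum_s p_s\max s$. Table~\ref{tab} lists the regimes, which are established in Theorem~\ref{th:asym}.

\begin{table}[ht]
\centering
\begin{tabular}{cc}
\toprule
Drifts & Probability of an N-excursion of length $n$\\
\midrule
$\delta_x<0<\delta_y$ & an explicit positive constant $+\ \bigO(\theta^n)$, with $\theta<1$\\
$\delta_x=0$ or $\delta_y=0$ & $\sim$ an explicit positive constant $\times\ n^{-1/2}$\\
$\delta_x>0$ or $\delta_y<0$ & $\sim\kappa_n\,\rho^n n^{-3/2}$, with $\rho<1$ explicit and $\kappa_n>0$ periodic\\
\bottomrule
\end{tabular}
\caption{The regimes for a nontrivial N-step set, as $n$ runs through the multiples of its period.}
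\label{tab}
\end{table}

These results are specific to networks with one protocol. With two protocols, the generating function of N-excursions need not satisfy any algebraic differential equation (Theorem~\ref{th:two}).

\subsection{Motivation and related work}

\paragraph{Networks and encapsulations.}
A positive step adds headers to a packet, a negative step removes some, and an N-step lists what one node can do. The N-excursions are thus the routes that can deliver a packet intact.

\paragraph{Previous results on N-walks.}
The papers \cite{PLW,PW} treat the nonempty subsets of $\{-1,1\}$ (Dyck N-steps) and of $\{-1,0,1\}$ (Motzkin N-steps). For general $S$, algebraicity was known for N-bridges \cite[Theorem~5.1]{PW} and for $D^+(1,y;t)$, which depends only on the top path \cite[Theorem~6.1]{PW}. For N-excursions it was known under two hypotheses together: every N-step has a nonpositive element, and a meander automaton exists \cite[Theorem~6.8]{PW}. The mirror also appears there \cite[Theorem~6.3]{PW}. We are not aware of later progress on the conjectures.

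\paragraph{Lattice paths.}
Reading an N-meander from left to right requires two catalytic variables, for the minimum and the maximum. We read it from both ends instead, and each half then needs only one. Linear systems with one catalytic variable are well understood; see \cite{BF,BD}. Triangular systems of the kind we meet already occur in \cite[Theorem~4.6]{PW}.

\paragraph{Wildcards and sumsets.}
Our starting point is a folklore rule for balancing a string of parentheses with wildcards: open the first wildcards and close the last ones. The rule fails for general N-steps, whose gaps create arithmetic obstructions. Using a zero-sum lemma of Lambert~\cite{Lambert}, we show that it fails only by a bounded amount. Our description of reachable points is an analogue, under a positivity constraint, of Nathanson's theorem on iterated sumsets~\cite{Nathanson} and of \cite[Section~5]{PW}.

\subsection{Outline of the paper}

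Section~\ref{sec:tools} collects classical tools. Section~\ref{sec:exc} proves the main conjecture, and this proof needs only Section~\ref{sec:lang} from those tools. Section~\ref{sec:mea} treats N-meanders, Section~\ref{sec:asym} the asymptotics, and Section~\ref{sec:two} two protocols.

\section{Techniques from languages, algebra and probability}\label{sec:tools}

\subsection{Counter automata and algebraic generating functions}\label{sec:lang}

By a \emph{counter graph} we mean a directed graph on $Q\times\Z$, with $Q$ finite, that has an initial and a final vertex and satisfies the following conditions. Each edge is labelled by a letter or by the empty word. The edges $(q,h)\to(q',h+j)$ have bounded $j$. For large $|h|$, the presence of such an edge with a given label depends on $h$ only through its sign. A path from the initial to the final vertex is \emph{accepting}.

\begin{lemma}\label{lem:counter}
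Suppose that every word labels at most one accepting path of a counter graph. Then the labels of the accepting paths form an unambiguous context-free language, and its generating function, with one variable per letter, is algebraic.
\end{lemma}

\begin{proof}
A pushdown automaton keeps $q$, the sign of $h$, and $|h|$ up to a threshold in its state, and keeps the excess on its stack. Its accepting computations correspond bijectively to accepting paths. The usual conversion into a grammar~\cite{HMU} matches accepting computations with leftmost derivations, so the grammar is unambiguous. The last assertion is the Chomsky--Sch\"utzenberger theorem~\cite{CS}.
\end{proof}

\subsection{The kernel method}

Let $\F$ be a field of characteristic zero, and let $P\in\F[z,z^{-1}]$ have a pole of order $m\ge0$ at $0$. The polynomial $z^m(1-tP(z))$ has exactly $m$ roots $\zeta_1,\dots,\zeta_m$ that are Puiseux series in $t$ of positive valuation. These \emph{small roots} are distinct, and $\Pi_P(z)=\prod_i(z-\zeta_i)$ has coefficients in $\F[[t]]$. By Banderier and Flajolet~\cite{BF}, meanders with step polynomial $P$, counted by endpoint and length, have the generating function
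\begin{equation}\label{eq:BF}
M_P(z;t)=\frac{\prod_i(1-\zeta_i/z)}{1-tP(z)}.
\end{equation}

Let $\K$ be a field with $\F(t)\subseteq\K\subseteq\F((t))$. We call $f\in\F[z][[t]]$ \emph{$\K$-rational} if $Df=N$ for some $N,D\in\K[z]$ with $D\ne0$.

\begin{lemma}\label{lem:kernel}
Let $f$ and $f'$ be $\K$-rational.
\begin{enumerate}
\item The value $f(1)$ and all coefficients $[z^j]f$ belong to $\K$.
\item The series $[z^{\ge0}]z^jf$ is $\K$-rational for all $j\in\Z$, and $\sum_{j}([z^j]f)([z^j]f')\in\K$.
\item If $\Pi_P\in\K[z]$, the unique solution $F\in\F[z][[t]]$ of $F=f+t[z^{\ge0}]PF$ is $\K$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ and $D$ coprime. Any Puiseux series $\zeta$ of nonnegative valuation can be substituted for $z$ in $f$. Then $D(\zeta)f(\zeta)=N(\zeta)$ forces $D(\zeta)\neq0$. The choices $\zeta=1$ and $\zeta=0$ give~(1).

Thus $f$ is a rational power series in $z$ over $\K$. Such series are closed under shifts and Hadamard products, and so is $\F[z][[t]]$. Evaluating the Hadamard product at $z=1$ gives~(2).

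For (3), write $z^m(1-tP)F=z^mf-R$, where $R\in\F[[t]][z]$ has degree less than $m$. Then $R(\zeta_i)=\zeta_i^mN(\zeta_i)/D(\zeta_i)$ for all $i$. So $R$ is the remainder of $z^mND^{-1}$ modulo $\Pi_P$, and lies in $\K[z]$.
\end{proof}

\subsection{Centered random walks}

Let $(X_n)$ be a random walk from $0$ with independent, identically distributed, bounded integer increments of mean zero and variance $\sigma^2>0$. Suppose that the increments lie in $b+a\Z$, with $a$ maximal. Put
\[
m_n=\PP(X_1,\dots,X_n\ge0),\qquad m_{n,j}=\PP(X_1,\dots,X_n\ge0,\ X_n=j).
\]
We use four classical facts. First \cite[Sections~XII.7 and~XVIII.5]{Feller},
\begin{equation}\label{eq:kappa}
m_n\sim\frac{\kappa}{\sqrt n},\qquad
\kappa=\frac1{\sqrt\pi}\exp\sum_{k\ge1}\frac{\PP(X_k\ge0)-1/2}{k}.
\end{equation}
Second, $\PP(X_1,\dots,X_n\ge-j)=\bigO((j+1)/\sqrt n)$ uniformly in $j\ge0$ \cite[Section~5.1]{LL}. Third, by the local limit theorem \cite[Section~XV.5]{Feller}, $\sqrt n\,\PP(X_n=j)$ is uniformly bounded, and for fixed $j$ it tends to $a/(\sigma\sqrt{2\pi})$ along $nb\equiv j\pmod a$. Fourth, we have the Spitzer--Baxter identity \cite[Section~XVIII.3]{Feller}
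\[
\sum_{n,j\ge0}m_{n,j}t^nz^j=\exp\sum_{n\ge1}\frac{t^n}{n}\sum_{j\ge0}\PP(X_n=j)z^j.
\]
The next consequence is well known. We include a proof that covers periodic walks.

\begin{lemma}\label{lem:local}
Uniformly in $j\geq 0$, we have $m_{n,j}=\bigO((j+1)(n+1)^{-3/2})$. For fixed $j$, the quantity $n^{3/2}m_{n,j}$ tends to some $\gamma_j>0$ along $nb\equiv j\pmod a$.
\end{lemma}

\begin{proof}
Split the walk into thirds. The first stays nonnegative with probability $\bigO(n^{-1/2})$. The last, read backwards from height $j$, does so with probability $\bigO((j+1)n^{-1/2})$. Given these two, the middle one has the required sum with probability $\bigO(n^{-1/2})$. This proves the bound.

Differentiating the Spitzer--Baxter identity in $t$ gives
\[
n^{3/2}m_{n,j}=\sum_{i<n}\sum_{h\le j}m_{i,h}\,\sqrt n\,\PP(X_{n-i}=j-h).
\]
By the bound, the terms with $i>n/2$ contribute $\bigO(n^{-1/2})$, and dominated convergence applies to the others. The limit is $\gamma_j=\frac{a}{\sigma\sqrt{2\pi}}\sum_{i\ge0}\sum_{h\le j}m_{i,h}$.
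\end{proof}

\section{N-excursions with general N-steps}\label{sec:exc}

This section proves our main result.

\begin{theorem}\label{th:main}
For every finite N-step set $S$, the N-excursions form an unambiguous context-free language over $S$, and so do the N-bridges. In particular, $E(t)$ is an algebraic function of $t$ and the weights.
\end{theorem}

Reading the second part of an excursion backwards shows that
\begin{equation}\label{eq:meet}
uv^\dagger\text{ is an N-excursion}\iff\reach^+(u)\cap\reach^+(v)\ne\emptyset .
\end{equation}
We first prove that two such sets, if they meet, meet close to the smaller of their maxima. We then cut each N-excursion at the place where the two maxima are almost equal.

\subsection{Common reachable points}

\begin{lemma}[Lambert \cite{Lambert}]\label{lem:lambert}
Let $m,n\ge1$. A list of $m$ integers in $[1,n]$ and a list of $n$ integers in $[1,m]$ have nonempty sublists with the same sum.
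\end{lemma}

\begin{proof}
Let $0=x_0<\dots<x_m$ and $0=y_0<\dots<y_n$ be the partial sums. By symmetry, assume $x_m\le y_n$. Let $j(i)$ be least with $y_{j(i)}\ge x_i$. The $m+1$ numbers $y_{j(i)}-x_i$ lie in $[0,m-1]$, so two are equal. Their indices $i<i'$ satisfy $x_{i'}-x_i=y_{j(i')}-y_{j(i)}$.
\end{proof}

\begin{proposition}\label{prop:meet}
Let $u$ and $v$ be N-walks whose N-steps have norm at most $d$. If $\reach^+(u)\cap\reach^+(v)$ is nonempty, its largest element $h$ satisfies
\[
h\ \ge\ \min\{\max(u),\max(v)\}-(d-1)^2 .
\]
The same holds with $\reach$ in place of $\reach^+$.
\end{proposition}

\begin{proof}
Choose meanders compatible with $u$ and with $v$ that end at $h$. The \emph{loss} of a step is the amount by which it falls short of the maximum of its N-step. Let $X$ and $Y$ be the lists of nonzero losses of the two meanders. Their entries lie in $[1,d]$, and their sums are $\max(u)-h$ and $\max(v)-h$.

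A meander remains a meander when some of its steps are replaced by the maxima of their N-steps. If $X$ and $Y$ had nonempty sublists with the same sum, we would therefore get a common point above $h$. So they have none.

In particular $X$ and $Y$ do not both contain $d$, and we may assume that $Y$ does not. If $d=1$, then $Y$ is empty. Otherwise Lemma~\ref{lem:lambert} shows that $X$ has at most $d-2$ entries or $Y$ has at most $d-1$ entries. As $d(d-2)<(d-1)^2$, one of the two sums is at most $(d-1)^2$. The proof for $\reach$ is the same.
\end{proof}

\begin{remark}[Sharpness]
The constant is optimal for each $d\ge2$. Let $u$ consist of $d$ copies of $\{0,d\}$ and $v$ of $d-1$ copies of $\{0,d-1\}$. The only common point is $0$, while the smaller maximum is $(d-1)^2$.
\end{remark}

\subsection{Automaton for N-excursions}

Set $W=d(d-1)$. The \emph{profile} of an N-meander $u$ is
\[
\prof(u)=\{j\in[0,W]\mid \max(u)-j\in\reach^+(u)\},
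\]
and its \emph{configuration} is the pair $(\prof(u),\max(u))$. The empty word has configuration $(\{0\},0)$. For $q\subseteq[0,W]$ and an N-step $s$, put
\[
q\oplus s=\{j+\max s-i\mid j\in q,\ i\in s\}\cap[0,W].
\]
Note that $q\oplus s\supseteq q$. We have $\reach^+(us)=(\reach^+(u)+s)\cap\Z_{\ge0}$, and the distance from a compatible walk to the top path never decreases. Hence appending $s$ acts on configurations by the deterministic rule
\begin{equation}\label{eq:rule}
(q,h)\ \xrightarrow{\ s\ }\ \big((q\oplus s)\cap[0,h'],\ h'\big),\qquad h'=h+\max s.
\end{equation}
The rule applies when $h'\ge0$. If $h'<0$, then $us$ is not an N-meander.

For $w=s_1\cdots s_n$ and $0\le k\le n$, define
\[
B_k=\sum_{i\le k}\max s_i,\qquad C_k=-\sum_{i>k}\min s_i .
\]
So $(B_k)$ is the top path of $w$, and $(C_k)$ is the top path of $w^\dagger$ read backwards. The difference $B_k-C_k$ is nondecreasing, since it grows by $\|s_k\|$ at step $k$. If $B_n\geq 0$ and $C_0\ge0$, as for any N-bridge, it starts nonpositive and ends nonnegative. We then call the least $k$ with $B_k\ge C_k$ the \emph{cut} of $w$.

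Let $\nu(u)$ be the norm of the last N-step of $u$, with $\nu(u)=1$ if $u$ is empty.

\begin{proposition}\label{prop:cut}
Consider the pairs formed by an N-meander $u$ on $S$ and an N-meander $v$ on $-S$ such that $e=\max(u)-\max(v)$ satisfies
\begin{equation}\label{eq:match}
0\le e<\nu(u)\qquad\text{and}\qquad\prof(u)\cap(e+\prof(v))\ne\emptyset .
\end{equation}
The map $(u,v)\mapsto uv^\dagger$ is a bijection from these pairs to the N-excursions on $S$, and $|u|$ is the cut of $uv^\dagger$.
\end{proposition}

\begin{proof}
The second condition provides a common reachable point, so $uv^\dagger$ is an N-excursion by~\eqref{eq:meet}. With $k=|u|$ we have $B_k-C_k=e\ge0$, and $B_{k-1}-C_{k-1}=e-\nu(u)<0$ if $k>0$. Thus $k$ is the cut, and the map is injective.

Conversely, factor an N-excursion as $uv^\dagger$ at its cut. By \eqref{eq:meet}, $u$ and $v$ are N-meanders with a common reachable point. The definition of the cut gives $0\le e<\nu(u)\le d$. By Proposition~\ref{prop:meet}, some common point $h$ satisfies
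\[
h\ge\max(v)-(d-1)^2\ge\max(u)-(d-1)-(d-1)^2=\max(u)-W.
\]
Then $\max(u)-h$ belongs to both $\prof(u)$ and $e+\prof(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We build a counter graph with two parts.
\begin{itemize}
\item The first part has vertices $(q,\nu,h)$, where $(q,h)$ is a configuration and $0\le\nu\le d$. The edge labelled $s\in S$ applies rule~\eqref{eq:rule} and replaces $\nu$ by $\|s\|$. The initial vertex is $(\{0\},1,0)$.
\item The second part has vertices $(q,h)$. Its edges labelled $s$ are the reversals of the transitions~\eqref{eq:rule} for $-s$. The final vertex is $(\{0\},0)$.
\item An edge labelled by the empty word goes from $(q,\nu,h)$ to $(q',h-e)$ whenever $0\le e<\nu$, $e\le h$ and $q\cap(e+q')\ne\emptyset$.
\end{itemize}
For large $h$ the intersection in \eqref{eq:rule} has no effect, so this is a counter graph.

The first part is deterministic, and the second is deterministic when read backwards from the final vertex. Hence the accepting paths labelled $w$ correspond bijectively to the factorizations $w=uv^\dagger$ of Proposition~\ref{prop:cut}. There is one if $w$ is an N-excursion and none otherwise. Lemma~\ref{lem:counter} applies.

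For N-bridges, define profiles with $\reach$, allow all $h\in\Z$, and omit both the intersection with $[0,h']$ and the condition $e\le h$. The equivalence~\eqref{eq:meet} and Proposition~\ref{prop:cut} then hold for N-bridges and arbitrary N-walks $u,v$, with the same proofs.
\end{proof}

Substituting $p_sx^{\min s}y^{\max s}$ for $p_s$ in the series of N-bridges recovers \cite[Theorem~5.1]{PW}.

\subsection{A closed form}\label{sec:closed}

Assume that some N-step has at least two elements. Let $g$ be the greatest common divisor of all differences between two elements of the same N-step. We call $w$ \emph{admissible} if $w$ and $w^\dagger$ are N-meanders and $g$ divides $\max(w)$. Every N-excursion is admissible. For $T\subseteq S$, put
\begin{equation}\label{eq:PT}
P_T^+(z)=\sum_{s\in T}p_sz^{\max s},\qquad P_T^-(z)=\sum_{s\in T}p_sz^{-\min s}.
\end{equation}

\begin{proposition}\label{prop:product}
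Let $\zeta_i^+$ and $\zeta_j^-$ be the small roots for $P_S^+$ and $P_S^-$. The generating function of admissible N-walks is
\[
\frac1g\sum_{\omega^g=1}\frac{\prod_i(1-\zeta_i^+/\omega)\prod_j(1-\omega\zeta_j^-)}{1-tP_S^+(\omega)} .
\]
It equals $E(t)$ if every N-step is a singleton or an arithmetic progression of difference~$g$.
\end{proposition}

\begin{proof}
We use the Wiener--Hopf factorization of the top path. Call an N-walk a \emph{descent} if all its nonempty suffixes $v$ have $\max(v)<0$. Cutting at the first minimum of the top path writes each N-walk uniquely as $w=w'w''$, with $w'$ a descent and $w''$ an N-meander.

Now $w^\dagger$ is an N-meander exactly when the minima have a nonpositive sum on every suffix of $w$. Descents have this property, so $w$ has it if and only if $w''$ does. Let $\Delta$ count descents, and let $Z$ count the N-meanders whose mirror is an N-meander. We obtain
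\[
\frac1{1-tP_S^+(1)}=\Delta\,M_{P_S^+}(1;t),\qquad M_{P_S^-}(1;t)=\Delta\,Z .
\]
Eliminate $\Delta$, and replace $p_s$ by $p_s\omega^{\max s}=p_s\omega^{\min s}$. This turns $Z$ into
\[
(1-tP_S^+(\omega))\,M_{P_S^+}(\omega;t)\,M_{P_S^-}(1/\omega;t).
\]
Since $P_S^-(1/\omega)=P_S^+(\omega)$, the formula follows from \eqref{eq:BF} by averaging over $\omega$.

For the last claim, let $w$ be admissible with cut $k$. If $k=0$, the heights $(C_i)$ form a compatible excursion. Otherwise take the heights $B_0,\dots,B_{k-1},C_k,\dots,C_n$. The $k$th step is $\max s_k-e$, where $e=B_k-C_k$ is a multiple of $g$ with $0\le e<\|s_k\|$. This step lies in $s_k$.
\end{proof}

\section{N-meanders with general N-steps}\label{sec:mea}

\subsection{The generating function}

The grammar of Theorem~\ref{th:main} is large, but the algebraic functions it produces are familiar. Let the weights lie in a field $\F$ of characteristic zero; they may be indeterminates. Let $\K$ be the finite extension of $\F(t)$ generated by the coefficients of the polynomials $\Pi_P$, where $P$ ranges over the Laurent polynomials $P_T^\pm$ of~\eqref{eq:PT}.

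\begin{theorem}\label{th:field}
For every finite N-step set, $D^+(x,1;t)\in\K(x)$ and $E(t)\in\K$. The series $D^+(x,y;t)$ is algebraic, and is a rational function of $x$.
\end{theorem}

We first count paths for rule~\eqref{eq:rule}. Let $f=(f_q)_{q\subseteq[0,W]}$ be a vector of $\K$-rational series. Give a path that starts at $(q_0,h_0)$ and reads $u$ the weight $p(u)t^{|u|}[z^{h_0}]f_{q_0}$. Let $F_{q,h}$ be the total weight of the paths ending at $(q,h)$, and put $F_q=\sum_hF_{q,h}z^h$.

\begin{lemma}\label{lem:config}
Each $F_q$ is $\K$-rational. The same holds for the N-step set $-S$.
\end{lemma}

\begin{proof}
Consider the operator given by
\[
(\cL F)_{q'}=\sum_{(q,s)\,:\,q\oplus s=q'}p_s\,[z^{\ge0}]z^{\max s}F_q .
\]
As $q\oplus s\supseteq q$, it is triangular with respect to inclusion. Its diagonal entry at $q$ is $F_q\mapsto[z^{\ge0}]P_T^+F_q$, where $T=\{s\mid q\oplus s=q\}$. By Lemma~\ref{lem:kernel} and induction on $|q|$, the operator $(1-t\cL)^{-1}$ preserves $\K$-rational vectors.

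Rule~\eqref{eq:rule} agrees with $\cL$, except possibly on transitions leaving the finitely many configurations $\xi=(q,h)$ with $h<W+c$. So there are vectors $r_\xi$ with entries in $\F[z]$ such that $F=f+t\cL F+t\sum_\xi F_\xi r_\xi$, that is,
\[
F=(1-t\cL)^{-1}f+t\sum_\xi F_\xi\,(1-t\cL)^{-1}r_\xi .
\]
Extracting the coefficients indexed by the $\xi$ gives a finite linear system for the $F_\xi$. Its coefficients lie in $\K\cap\F[[t]]$, and its matrix is the identity modulo $t$. Hence $F_\xi\in\K$, and $F$ is $\K$-rational. For $-S$, the diagonal entries involve the $P_T^-$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:field}]
We work with the fields $\F(x)$ and $\K(x)$. Add a new letter $\sharp$ of weight $x$, standing for the N-step $\{-1,0\}$. For $w\in S^*$, the word $w\sharp^m$ is an N-excursion exactly when $w$ is an N-meander with $\min^+(w)\le m$. Its cut is at most $|w|$ exactly when $m\le\max(w)$. Therefore the pairs of Proposition~\ref{prop:cut} with $u\in S^*$ and $v\in(-\sharp)^*(-S)^*$ have the generating function
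\begin{equation}\label{eq:G}
G=\sum_{\text{N-meanders }w}p(w)t^{|w|}\sum_{m=\min^+(w)}^{\max(w)}(xt)^m
=\frac{D^+(xt,1;t)-xt\,D^+(1,xt;t)}{1-xt}.
\end{equation}

We now count $u$ and $v$ separately, with $z$ marking the maximum. Let $V_q$ count the N-meanders $v\in(-\sharp)^*(-S)^*$ of profile $q$. The prefix $(-\sharp)^m$ has weight $(xt)^m$ and configuration $([0,\min\{m,W\}],m)$. These starting data are rational, so $V_q$ is $\K(x)$-rational by Lemma~\ref{lem:config}.

Likewise, the series $F_q$ of the N-meanders on $S$ of profile $q$ is $\K$-rational. Let $U_{q,e}$ count those with $\nu(u)>e$. Removing the last N-step shows that $U_{q,e}$ differs from
\[
t\sum_{(q',s)\,:\,q'\oplus s=q,\ \|s\|>e}p_s\,[z^{\ge0}]z^{\max s}F_{q'}
\]
by a polynomial in $z$ over $\K$. So it is $\K$-rational too. Condition~\eqref{eq:match} gives
\[
G=\sum_{e=0}^{d-1}\ \sum_{q\cap(e+q')\ne\emptyset}\ \sum_{j\ge0}\big([z^{j+e}]U_{q,e}\big)\big([z^j]V_{q'}\big),
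\]
which lies in $\K(x)$ by Lemma~\ref{lem:kernel}.

Since $D^+(1,z;t)=M_{P_S^+}(z;t)\in\K(z)$, equation~\eqref{eq:G} yields $D^+(xt,1;t)\in\K(x)$. Expanding in powers of $x$ and replacing $x$ by $x/t$ gives $D^+(x,1;t)\in\K(x)$. Its constant term in $x$ is $E(t)$, which therefore lies in $\K$. To include $y$, apply this result over $\F(y)$ with the weights $p_sy^{\max s}$.
\end{proof}

\begin{remark}[An example of degree at most four]
For $S=\{\{-1\},\{-1,1\},\{-2,1\}\}$ with unit weights, an equation of degree $4$ for $E(t)$ was guessed in \cite[Section~6.2]{PW}. Here no $P_T^-$ has a pole, and the $P_T^+$ with a pole are $z^{-1}+jz$ for $j=0,1,2$. Theorem~\ref{th:field} gives at once
\[
E(t)\in\Q\big(t,\sqrt{1-4t^2},\sqrt{1-8t^2}\big).
\]
\end{remark}

\subsection{Types of reachable points}

We recall two notions from~\cite{PW}. Let $n,k\ge0$, and let $\va,\vb,\vc\subset\Z$ be finite. For $j\ge k$, start from $X=\{0,n,\dots,jn\}+\vb$, remove $\min X+\va$, and from the resulting set $X'$ remove $\max X'-\vc$. The translates of all sets obtained in this way form the \emph{type} $\type(n,k,\va,\vb,\vc)$.

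A \emph{meander automaton} is a finite deterministic automaton in which each transition carries an N-step and two tests. The tests have the form $=k$, $<k$ or $>k$, and are applied to the smallest and to the largest reachable point of the N-meander read so far. A word is rejected when no transition applies.

\begin{theorem}\label{th:types}
For every finite N-step set there is a meander automaton, with a type attached to each state, that accepts exactly the N-meanders and sends each N-meander $w$ to a state whose type contains $\reach^+(w)$. In particular, finitely many types contain all these sets.
\end{theorem}

The proof rests on a second exchange argument. Put $L=\lcm(1,\dots,d)$ and $\Lambda=(d+1)L$.

\begin{lemma}\label{lem:period}
Let $R=\reach^+(w)$ for an N-meander $w$, or $R=\reach(w)$ for an N-walk $w$. Then $R$ contains every integer of $[\min R+\Lambda,\max R-\Lambda]$ that is congruent modulo $L$ to an element of $R$. More precisely, for $h\in R$,
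\[
h\le\max R-\Lambda\ \Rightarrow\ h+L\in R,\qquad h\ge\min R+\Lambda\ \Rightarrow\ h-L\in R .
\]
\end{lemma}

\begin{proof}
A list of integers in $[1,d]$ with sum at least $dL$ has a sublist with sum $L$, because some value $j$ occurs at least $L/j$ times. We treat $\reach^+$; for $\reach$ one simply ignores positivity. Let $(y_i)$ be the heights of a compatible meander ending at $h$.

If $h\le\max R-\Lambda$, some of its losses add up to $L$. Raising the corresponding steps gives a meander ending at $h+L$.

If $h\ge\min R+\Lambda$, take a compatible meander $(y'_i)$ ending at $\min R$. Let $k$ be the last index with $y_k-y'_k<L$. After time $k$, the positive increments of $y_i-y'_i$ lie in $[1,d]$ and have sum greater than $\Lambda-L=dL$. Select some with sum $L$, and at these positions replace the step of $y$ by that of $y'$. The new walk agrees with $y$ up to time $k$. At any later time $i$ its height is at least $y_i-L\ge y'_i\ge0$. It is thus a meander, and it ends at $h-L$.

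The first assertion follows by iterating the two implications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:types}]
Let $M=\Lambda+L$. Call a nonempty set $R=\reach^+(w)$ \emph{small} if $\|R\|<2M$, and \emph{large} otherwise. The \emph{signature} of a small set is $R-\min R$. The signature of a large set consists of $\|R\|\bmod L$ and of the bottom and top \emph{windows}
\[
(R-\min R)\cap[0,M],\qquad(\max R-R)\cap[0,M].
\]
The states of the automaton are the finitely many signatures that occur.

\emph{Types.} A small set $R$ lies in $\type(0,0,\emptyset,R-\min R,\emptyset)$. Let $R$ be large, and translate it so that $\min R=0$ and $\max R=N$. Let $\vb\subseteq[0,L-1]$ be its set of residues modulo $L$. By Lemma~\ref{lem:period}, $\vb$ can be read from the bottom window. By the same lemma, the set $X=\{0,L,\dots,\lfloor N/L\rfloor L\}+\vb$, which contains $R$, agrees with $R$ on $[\Lambda,N-\Lambda]$. Put
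\[
\va=\{h\in X\setminus R\mid h<\Lambda\},\qquad
\vc=\{\max X-h\mid h\in X\setminus R,\ h>N-\Lambda\}.
\]
Then $R\in\type(L,0,\va,\vb,\vc)$, and $\va,\vb,\vc$ depend only on the signature. This also shows that any $R$ is determined by its signature, its minimum and its maximum.

\emph{Transitions.} Let $J=3(c+M)$ and $R'=(R+s)\cap\Z_{\ge0}$. We use the finitely many disjoint tests listed below. In each case we check that the test, the N-step $s$ and the signature of $R$ determine whether $R'$ is empty and, if it is not, its signature.
\begin{enumerate}
\item $\min R>c$ and $\max R>c$. Then $R'=R+s$. If $R$ is small, $R'$ is known up to translation. If $R$ is large, so is $R'$. Its norm is $\|R\|+\|s\|$, and each of its windows is determined by $s$ and the corresponding window of $R$.
\item $\min R=i$ and $\max R=j$, where $0\le i\le c$ and $i\le j\le J$. Then $R$ itself is known.
\item $\min R=i$ and $\max R>J$, where $0\le i\le c$. Then $R$ is large and $R\cap[0,J-\Lambda]$ is known. Hence $R'$ is known up to $J-\Lambda-c=2c+L+2M$. By Lemma~\ref{lem:period}, $R$ has an element of the form $i+kL$ in $[c,c+L-1]$, so $R'$ is nonempty and $\min R'<2c+L$. Thus $\min R'$ and the bottom window of $R'$ are known. Moreover $\max R'=\max R+\max s>J-c$, so $R'$ is large and its norm is known modulo $L$. Its top window is that of $R+s$.
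\end{enumerate}
Include a transition for each combination that occurs with $R'\ne\emptyset$, and start from the signature of $\{0\}$. By induction on the length, this automaton has the required properties.
\end{proof}

\section{Asymptotics of N-excursions}\label{sec:asym}

Let the weights be positive with sum $1$, so that $e_n=[t^n]E(t)$ is the probability that $n$ independent random N-steps form an N-excursion. Arbitrary positive weights reduce to this case by rescaling $t$.

We set aside two trivial situations. If all N-steps are singletons, we are in the classical setting of~\cite{BF}. If the union $U$ of the N-steps lacks positive or negative elements, then $e_n=\PP(0\in s_1)^n$. In all other cases $\delta_x<\delta_y$, so the regimes of Table~\ref{tab} are disjoint and exhaustive.

Let $g$ be as in Section~\ref{sec:closed}. Let $g_0$ be the greatest common divisor of the differences of elements of $U$; it divides $g$. Fix $b_0\in U$. The \emph{period} $r$ is the least positive integer with $g_0\mid rb_0$. Clearly $e_n=0$ unless $r\mid n$.

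Let $\alpha$ be the probability that the top path of an infinite random N-walk on $S$ stays nonnegative, and let $\beta$ be the same probability for $-S$. They are positive when $\delta_y>0$ and $\delta_x<0$, respectively. By~\eqref{eq:BF} and Abel's theorem,
\[
\alpha=\lim_{t\to1^-}\prod_i(1-\zeta_i^+(t)),\qquad\beta=\lim_{t\to1^-}\prod_j(1-\zeta_j^-(t)).
\]

\begin{theorem}\label{th:asym}
Let $n\to\infty$ through the multiples of $r$.
\begin{enumerate}
\item If $\delta_x<0<\delta_y$, then $e_n=\frac{g_0}{g}\,\alpha\beta+\bigO(\theta^n)$ for some $\theta<1$.
\item If $\delta_y=0$, then $e_n\sim\frac{g_0}{g}\,\beta\kappa\,n^{-1/2}$, where $\kappa$ is the constant \eqref{eq:kappa} of the top path.
\item If $\delta_y<0$, then $e_n\sim\kappa_n\,\rho^n n^{-3/2}$, where $\rho=\min_{z>0}P_S^+(z)<1$, and $\kappa_n$ is periodic and positive.
\end{enumerate}
The cases $\delta_x=0$ and $\delta_x>0$ are obtained from (2) and (3) by replacing $S$ with $-S$.
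\end{theorem}

For uniform Dyck and Motzkin N-steps we have $g_0=g$, and $\alpha=\beta$ equals $1/2$ and $3/4$, respectively. This explains why the limits $1/4$ and $9/16$ found in~\cite{PW} are squares.

In the first two regimes, we show that almost all admissible N-walks are N-excursions. Call an N-walk \emph{$\ell$-rich} if each factor of length $\ell$ contains every N-step at least $\Lambda$ times.

\begin{lemma}\label{lem:rich}
Let $\ell\ge1$, and let $w$ be admissible and $\ell$-rich, with cut $\tau$. If $B_\tau\ge5c\ell$, then $w$ is an N-excursion.
\end{lemma}

\begin{proof}
As $d\le2c$, we have $C_\tau>B_\tau-d\ge3c\ell$. Hence $\tau\ge5\ell$ and $|w|-\tau\ge3\ell$. Put $k=\tau-1-\ell$ and $k'=\tau+\ell$. Let $R=\reach(s_{k+1}\cdots s_{k'})$ and $h=C_{k'}-B_k$. By richness, $B_i-C_i$ grows by at least $\Lambda$ in any $\ell$ consecutive steps, so
\[
h-\min R=C_k-B_k\ge\Lambda,\qquad\max R-h=B_{k'}-C_{k'}\ge\Lambda .
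\]
By admissibility, $g$ divides $C_k-B_k$.

Modulo $L$, the iterated sumsets of $s-\min s$ increase until they form the subgroup generated by this set, which takes at most $L$ steps. By richness, $R-\min R$ therefore represents every multiple of $g$ modulo $L$. Lemma~\ref{lem:period} gives $h\in R$.

Follow the heights $B_i$ up to time $k$, then steps with sum $h$ up to time $k'$, then the heights $C_i$. The middle part is nonnegative because $B_k\ge5c\ell-c(\ell+1)\ge c(k'-k)$. We have built a compatible excursion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asym}]
The differences between the maxima of the N-steps, together with $g$, generate $g_0\Z$. So a $g$th root of unity $\omega$ satisfies $|P_S^+(\omega)|<1$ unless $\omega^{g_0}=1$. By Fourier inversion, $B_k\bmod g$ is exponentially close to uniform on the $g/g_0$ classes contained in $kb_0+g_0\Z$. Consequently, if $r\mid n$ and we condition on all N-steps outside a block of length $k$, then
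\begin{equation}\label{eq:mix}
g\text{ divides }B_n\text{ with probability }g_0/g+\bigO(\theta^k).
\end{equation}
Here and below, $\theta<1$ is a constant that may change from line to line.

\emph{Case 1.} Take $\ell=\lfloor\varepsilon n\rfloor$, where $0<20c\varepsilon<\min\{\delta_y,-\delta_x\}$. By Hoeffding's inequality, the following hold with probability $1-\bigO(\theta^n)$: the N-walk is $\ell$-rich, $B_k\ge5c\ell$ for all $k\ge n/3$, and $C_k\ge5c\ell$ for all $k\le2n/3$. Since $B_\tau\ge C_\tau$, we then have $B_\tau\ge5c\ell$ wherever the cut lies. On this event, Lemma~\ref{lem:rich} shows that $w$ is an N-excursion if and only if
\[
B_k\ge0\ \text{ for }k\le n/3,\qquad C_k\ge0\ \text{ for }k\ge2n/3,\qquad g\mid B_n .
\]
The first two conditions are independent, with probabilities $\alpha+\bigO(\theta^n)$ and $\beta+\bigO(\theta^n)$. Apply \eqref{eq:mix} to the middle third.

\emph{Case 2.} Here $\delta_x<0$, and the top path is centered with positive variance. Take $\ell=\lceil\log^2n\rceil$ and $\ell'=\lceil\log^3n\rceil$. With probability $1-\bigO(n^{-2})$, the N-walk is $\ell$-rich and $C_k\ge5c\ell$ for all $k\le n-\ell'$.

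On this event, suppose that $w$ is admissible but is not an N-excursion. Then $C_\tau\le B_\tau<5c\ell$, so $\tau>n-\ell'$ and $B_n\le6c\ell'$. By Lemma~\ref{lem:local}, the top path is a meander ending this low with probability $\bigO(\ell'^2n^{-3/2})$. Thus $e_n$ is the probability of admissibility, up to $o(n^{-1/2})$.

Now replace admissibility by the conditions
\[
B_k\ge0\ \text{ for }k\le n-2\ell',\qquad C_k\ge0\ \text{ for }k\ge n-\ell',\qquad g\mid B_n .
\]
This changes the probability by at most $m_{n-2\ell'}-m_n+\bigO(n^{-2})$, which is $o(n^{-1/2})$ by~\eqref{eq:kappa}. Independence and \eqref{eq:mix} give the result.

\emph{Case 3.} Let $j\ge0$ and $v\in S^*$. Call $(j,v)$ \emph{tight} if some choice of steps in $v$ leads from height $j$ to height $0$ through nonnegative heights, but no such choice begins with the maximum of the first N-step. For empty $v$, this means $j=0$. Following the top path for as long as possible factors each N-excursion uniquely as $uv$, where $u$ is an N-meander and $(\max(u),v)$ is tight. Conversely, every such product is an N-excursion.

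Let $(j,v)$ be tight, let $s$ be the first letter of $v$, and fix a valid choice of steps. This choice has a nonzero loss at \emph{every} occurrence of $s$. Otherwise we could swap the first step with a later step $\max s$ chosen in $s$; this only raises the path, and contradicts tightness. The total loss is $j+\max(v)$. Writing $|v|_s$ for the number of occurrences of $s$, we get
\begin{equation}\label{eq:tight}
j+\max(v)\ge|v|_s,\qquad\text{and also}\qquad j\le c|v| .
\end{equation}

The minimum $\rho$ of $P_S^+$ is attained at some $z_0>1$. Under the probabilities $\tilde p_s=p_sz_0^{\max s}/\rho$, the top path is centered. Let $m_{n,j}$, $\gamma_j$, $a$ and $b$ refer to this centered walk. As $p(w)=\rho^{|w|}z_0^{-\max(w)}\tilde p(w)$, the factorization gives
\[
e_n=\rho^n\sum_{\ell\le n}\ \sum_{j\le c\ell}m_{n-\ell,j}\,Z_{\ell,j},\qquad
Z_{\ell,j}=\sum_{\substack{|v|=\ell\\(j,v)\text{ tight}}}\tilde p(v)\,z_0^{-j-\max(v)} .
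\]
By \eqref{eq:tight},
\[
Z_{\ell,j}\le\sum_{s\in S}\ \sum_{|v|=\ell}\tilde p(v)\,z_0^{-|v|_s}
=\sum_{s\in S}\big(1-\tilde p_s+\tilde p_s/z_0\big)^\ell=\bigO(\theta^\ell).
\]
Lemma~\ref{lem:local} gives $n^{3/2}m_{n-\ell,j}=\bigO((j+1)(\ell+1)^{3/2})$. So dominated convergence applies in each residue class of $n$ modulo $a$, and
\[
e_n=(\kappa_n+o(1))\,\rho^nn^{-3/2},\qquad
\kappa_n=\sum_{\substack{\ell,j\ge0\\ j\equiv(n-\ell)b\ (\mathrm{mod}\ a)}}\gamma_jZ_{\ell,j}.
\]

The sequence $\kappa_n$ has period $a$. It is positive as soon as some N-excursion has length congruent to $n$ modulo $a$, since the factorization of that N-excursion provides a positive term. If $r\mid n$, there are integers $(k_i)_{i\in U}$ with $\sum k_i=n$ and $\sum ik_i=0$. As $U$ has elements of both signs, the second equation also has a solution in positive integers. Adding this solution $Na$ times, for large $N$, makes all $k_i$ positive and preserves $\sum k_i$ modulo $a$. Taking each step $i$ exactly $k_i$ times, in decreasing order, gives an excursion. It is compatible with some N-walk on $S$, so $\kappa_n>0$.
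\end{proof}

\section{N-excursions with two protocols}\label{sec:two}

The conclusion of~\cite{PW} proposes to extend the theory to several protocols. With two protocols, the height becomes a stack, that is, a word over $\{\mathtt a,\mathtt b\}$ with its top on the right. A step either pushes a given word or pops a given word, and a pop fails unless the stack ends with that word. An N-step is a nonempty finite set of steps. An N-walk is an N-excursion if some choice of steps leads from the empty stack to the empty stack. Over a one-letter alphabet this is exactly the model studied so far.

The N-excursions still form a context-free language, but Theorem~\ref{th:main} breaks down. The following construction is a variant of Shamir's representation of context-free languages~\cite{Shamir}.

\begin{theorem}\label{th:two}
Let $\cH$ be a context-free language without the empty word, with generating function $H(t)$. There is a finite set of N-steps on two protocols whose unweighted N-excursions satisfy
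\[
E(t)=1+t^2E(t)^2\,H(tE(t)).
\]
For a suitable $\cH$, the series $E(t)$ satisfies no algebraic differential equation over $\Q(t)$.
\end{theorem}

\begin{proof}
We may use any finite stack alphabet, since its symbols can be coded by binary words of equal length. By the double Greibach normal form \cite{Rosenkrantz,Engelfriet}, $\cH$ has a grammar with axiom $X_0$ whose rules are \emph{short}, $X\to x$, or \emph{long}, $X\to xY_1\cdots Y_kx'$ with $k\ge0$. Here $x,x'$ are terminals and the $Y_i$ are nonterminals. The stack symbols are the nonterminals, the long rules, a symbol $\bot$, and a symbol $\#_x$ for each terminal $x$.

To each terminal $x$ we associate the N-step consisting of the following steps:
\begin{itemize}
\item pop $X$, for each short rule $X\to x$;
\item push $\pi Y_k\cdots Y_1$, for each long rule $\pi=(X\to xY_1\cdots Y_kx')$;
\item pop $X\pi$, for each long rule $\pi=(X\to x'Y_1\cdots Y_kx)$;
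\item push $\#_x$, which can never be undone and only makes the N-steps distinct.
\end{itemize}
We add two brackets, $\langle\;=\{\text{push }\bot X_0\}$ and $\rangle=\{\text{pop }\bot\}$.

In a run that ends with the empty stack, a rule $\pi$ can only be pushed directly onto its left-hand side, since otherwise it is never popped. Consider a bracket-free part of such a run, from a moment when a nonterminal $X$ is on top until this $X$ is popped. Either it is a single step, given by a short rule, or it starts by pushing $\pi Y_k\cdots Y_1$ for a rule $\pi$ of $X$. In the second case it removes $Y_1,\dots,Y_k$ in turn, and must then pop $X\pi$. By induction, the words that such a part can read are exactly those derived from $X$.

In a successful run the brackets are well nested. A matched pair with its contents restores the stack and never looks below its own $\bot$. No terminal can be read when the stack is empty or has $\bot$ on top. Hence the nonempty N-excursions are the words
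\[
\langle\,w_0x_1w_1\cdots x_nw_n\,\rangle\,w',
\]
where $x_1\cdots x_n\in\cH$ and $w_0,\dots,w_n,w'$ are N-excursions. The brackets make this decomposition unique, which proves the equation.

Now let $\cH$ consist of the nonempty binary words not of the form $1\cdot01\cdot0001\cdots0^{2^k-1}1$ with $k\ge0$. A nonempty word is in $\cH$ exactly when it starts or ends with $0$, or has consecutive maximal blocks $0^i1$ and $0^j1$ with $j\ne2i+1$. So $\cH$ is context-free, and
\[
H(t)=\frac{2t}{1-2t}-\sum_{k\ge1}t^{2^k-1}.
\]
Mahler~\cite{Mahler} proved that $\sum_kt^{2^k}$ satisfies no algebraic differential equation, so neither does $H$.

Suppose that $E$ satisfies one. Then the field $\Q(t,E,E',\dots)$ has finite transcendence degree. It contains $H(tE)$ and, by the chain rule, all the series $H^{(k)}(tE)$. These are therefore algebraically dependent over $\Q$. As $tE(t)$ has a compositional inverse, so are the $H^{(k)}$, a contradiction.
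\end{proof}

Unambiguity already fails when each step handles at most one header.

\begin{proposition}
There is a set of five N-steps on two protocols, whose steps push or pop at most one letter, for which the language of N-excursions is inherently ambiguous.
\end{proposition}

\begin{proof}
Write $\mathtt a,\mathtt b$ for pushes, $\bar{\mathtt a},\bar{\mathtt b}$ for pops, and $1$ for the step that does nothing. Consider the regular set of N-walks
\[
\{\mathtt b,1\}\ \{\mathtt a,1\}^i\ \{\mathtt b,\bar{\mathtt b}\}\ \{\mathtt a,1\}^j\ \{\bar{\mathtt b},1\}\ \{\bar{\mathtt a}\}^k,\qquad i,j,k\ge0 .
\]
The N-step $\{\mathtt b,\bar{\mathtt b}\}$ must be matched to its left or to its right, and the block it then encloses can push nothing. So the N-walk is an N-excursion if and only if $k\le\max\{i,j\}$. These triples have the generating function
\[
\frac1{(1-x)(1-y)}\Big(\frac1{1-xz}+\frac1{1-yz}-\frac1{1-xyz}\Big).
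\]

Intersection with a regular language preserves unambiguity. By Ginsburg and Ullian~\cite{GU}, the exponent vectors of an unambiguous context-free subset of $w_1^*\cdots w_m^*$ form a finite disjoint union of linear sets, each with linearly independent periods having at most two nonzero coordinates. Each irreducible factor of the reduced denominator would then involve at most two variables, a criterion given by Koechlin~\cite{Koechlin}. The factor $1-xyz$ violates it.
\end{proof}

\section{Conclusion}

With one protocol, the existence of a compatible excursion is decided in a bounded window around the point where the top paths from the two ends cross. This gives unambiguity and algebraicity for every finite N-step set. Related exchange arguments give the structure of the reachable points and the asymptotics.

Some questions remain. Theorem~\ref{th:field} bounds the degree of $E(t)$, but we have not determined which subsets $T\subseteq S$ actually contribute. The constants $\kappa_n$ of Theorem~\ref{th:asym} are given only as convergent series. Our non-algebraic example with two protocols handles several headers in one step, and we have not decided whether single-header steps suffice. Finally, the series-parallel networks suggested in~\cite{PW} remain to be studied.

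\end{document}
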